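\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathsf A}
\newcommand{\Ce}{\mathsf C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{The exact integral condition for BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h\ge0$ be a Borel function, bounded near the origin. We prove that boundedness of the averages of $h(|f-f_Q|)$ over cubes forces a real function $f$ to lie in $\BMO$ if and only if the Abel means $W^{-1}\int_0^\infty h(t)e^{-t/W}\,dt$ tend to infinity with $W$. This answers a question of Logunov, Slavin, Stolyarov, Vasyunin and Zatitskiy. We also find, up to dimensional constants, the best $\BMO$ bound and the best John--Nirenberg exponent that such a condition provides. The positive results extend to rectangles and non-doubling measures, with absolute constants.
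\end{abstract}

\maketitle

\section{Introduction and Main Results}

The John--Nirenberg theorem \cite{JN} says that a function of bounded mean oscillation has exponentially integrable oscillation on every cube, and $\log|x|$ shows that no stronger conclusion is available. The converse problem asks for the weakest hypothesis: how little must be known about the oscillation of $f$ in order to conclude that $f\in\BMO$? In this paper we solve that problem for integral conditions. The answer is again read off from the logarithm.

Throughout, $\Omega$ is either $\R^n$ or a fixed closed cube. All cubes are contained in $\Omega$ and have sides parallel to the axes. Functions $f$ are real valued and integrable on every cube, and $f_Q=\fint_Qf$. For a Borel function $h:[0,\infty)\to[0,\infty]$ we write
\[
\|f\|_{\BMO}=\sup_Q\fint_Q|f-f_Q|,\qquad
K_h(f)=\sup_Q\fint_Qh(|f-f_Q|).
\]

The subject begins with John \cite{John} and Str\"omberg \cite{Str}. Long and Yang \cite{LY} proved that $K_h(f)<\infty$ implies $f\in\BMO$ when $h$ is continuous, increasing, unbounded and subadditive up to an additive constant; see also \cite{ST}. Logunov, Slavin, Stolyarov, Vasyunin and Zatitskiy \cite{LSSVZ} then asked the general question:
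\begin{center}
\emph{for which $h$ does $K_h(f)<\infty$ imply $f\in\BMO$?}
\end{center}
They proved that $\lim_{t\to\infty}h(t)=\infty$ is sufficient. They also showed that this condition is necessary for dyadic $\BMO$, but not for the usual space. Under the same condition Canto, P\'erez and Rela \cite{CPR} obtained homogeneous estimates, with an arbitrary constant in place of $f_Q$, and they treated spaces of homogeneous type, non-doubling measures and rectangles as well. Lerner, Lorist and Ombrosi \cite{LLO} replaced the integral by a quasi-Banach function norm; see also \cite{HS}. As far as we know, no necessary and sufficient condition on $h$ has been found before.

To state ours, we introduce the Abel and Ces\`aro means
\[
\Ab_h(W)=\frac1W\int_0^\infty h(t)e^{-t/W}\,dt
=\int_0^1h\Big(W\log\frac1x\Big)\,dx,
\qquad
\Ce_h(T)=\frac1T\int_0^Th(t)\,dt .
\]

\begin{theorem}\label{thm:main}
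Let $h:[0,\infty)\to[0,\infty]$ be a Borel function that is bounded near the origin. Then $K_h(f)<\infty$ implies $f\in\BMO$ if and only if
\begin{equation}\label{eq:abel}
\lim_{W\to\infty}\Ab_h(W)=\infty .
\end{equation}
\end{theorem}

\begin{remark}
Boundedness near the origin is used only in the ``only if'' part. Since $\Ab_h\ge\Ce_h/e$, condition \eqref{eq:abel} holds whenever $\Ce_h(T)\to\infty$. This covers all functions that tend to infinity, and also the example in \cite{LSSVZ}. But the upper and lower limits of $\Ce_h$ do not decide the question. Example \ref{ex} gives a family of functions with $\liminf\Ce_h=0$ and $\limsup\Ce_h=\infty$, some of which satisfy \eqref{eq:abel} and some of which do not.
\end{remark}

Theorem \ref{thm:main} follows at once from a stronger statement, which describes the obstructions to membership in $\BMO$ for all $h$ at the same time. Below, $C_n$ denotes a constant depending only on $n$.

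\begin{theorem}\label{thm:universal}
\textup{(a)} If $f\notin\BMO$, there is a sequence $W_j\to\infty$ such that
\[
\sup_j\Ab_h(W_j)\le C_nK_h(f)\qquad\text{for every Borel }h\ge0 .
\]

\textup{(b)} Given a positive sequence $W_j\to\infty$ and $\delta>0$, there is $f\notin\BMO$ such that
\[
K_h(f)\le\sup_{[0,\delta]}h+200\sup_j\Ab_h(W_j)\qquad\text{for every Borel }h\ge0 .
\]
\end{theorem}

This also settles the problem for any family $\mathcal H$ of functions that are uniformly bounded near the origin: $\sup_{h\in\mathcal H}K_h(f)<\infty$ implies $f\in\BMO$ if and only if $\sup_{h\in\mathcal H}\Ab_h(W)\to\infty$. Another consequence is the complete list of the functions $h$ that can be used to define $\BMO$.

\begin{corollary}\label{cor}
Let $h\ge0$ be a Borel function. Then $\{f:K_h(f)<\infty\}=\BMO$ if and only if \eqref{eq:abel} holds and $\sup_{t\ge0}h(t)e^{-\varepsilon t}<\infty$ for every $\varepsilon>0$.
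\end{corollary}

We turn to the quantitative problem, which is the main concern of \cite{LSSVZ} and \cite{CPR}. For $0<M<\infty$ put
\begin{align*}
\omega_h(M)&=\sup\{W>0:\Ab_h(W)<M\},\\
\rho_h(M)&=\inf\{T>\omega_h(M):\Ce_h(T)\ge M\},\\
\tau_h(M)&=\inf\{T>0:\Ce_h(T)\ge M\},
\end{align*}
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. All three are nondecreasing in $M$.

\begin{theorem}\label{thm:sharp}
Let $h\ge0$ be a Borel function and let $0<M<\infty$.

\textup{(a)} If $K_h(f)\le M$, then
\[
\|f\|_{\BMO}\le C_n\,\rho_h(C_nM),
\]
and $\sup_Q\fint_Q\exp\big(|f-f_Q|/(12W)\big)<\infty$ for every $W>\omega_h(C_nM)$. If moreover $f$ is bounded, then $\|f\|_{\BMO}\le C_n\,\tau_h(C_nM)$.

\textup{(b)} Suppose that $h\le M$ near the origin. There is an absolute constant $C$ with the following properties. For every $0<T<\rho_h(M)$ there is $f$ with
\[
K_h(f)\le CM\qquad\text{and}\qquad\|f\|_{\BMO}\ge T/C,
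\]
and $f$ can be taken bounded if $T<\tau_h(M)$. For every $0<W<\omega_h(M)$ there is $f$ with $K_h(f)\le CM$ such that $e^{|f|/W}$ is not integrable on some cube.
\end{theorem}

If $h$ is an increasing bijection of $[0,\infty)$, then $h^{-1}(M)\le\rho_h(M)\le2h^{-1}(eM)$, and we recover bounds of the form found in \cite{LSSVZ,CPR}. For general $h$ something new happens. Bounded functions satisfy a uniform $\BMO$ estimate as soon as $\Ce_h$ is unbounded, even when \eqref{eq:abel} fails. So one cannot prove Theorem \ref{thm:main} by estimating bounded functions and then passing to a limit.

Our proof uses a single property of non-dyadic cubes: when a dyadic cube is dilated continuously to its parent, the average of $f$ passes through every intermediate value. The example in \cite{LSSVZ} rests on a related observation, made there through the rising sun lemma. We integrate over these intermediate values and obtain a dichotomy. Either the distribution function of the dyadic maximal function decays at a prescribed exponential rate, or from some point on it never decays faster than that rate. In the second case we find a new family of cubes and a larger scale, for which the product of measure and scale is at least eight times larger. Since $f$ is integrable, this cannot go on forever. The counterexamples are killed random walks realized as functions on the line. The idea of realizing a martingale by a function whose distribution is controlled on all intervals comes from Stolyarov and Zatitskiy \cite{SZ}.

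The positive results do not depend on Lebesgue measure. In the next statement all averages, including $f_Q$, are taken with respect to $\mu$, over sets of positive measure.

\begin{theorem}\label{thm:measures}
Let $\mu$ be a Radon measure on $\R^n$ that vanishes on all hyperplanes orthogonal to a coordinate axis. The ``if'' part of Theorem \ref{thm:main}, Theorem \ref{thm:universal}\textup{(a)} and Theorem \ref{thm:sharp}\textup{(a)} remain true
\begin{itemize}
\item for rectangles with sides parallel to the axes, with an absolute constant in place of $C_n$;
\item for cubes, if $\mu$ is doubling, with a constant depending only on the doubling constant.
\end{itemize}
\end{theorem}

Our counterexamples depend on one variable, so for Lebesgue measure \eqref{eq:abel} is also necessary in the case of rectangles. The dyadic example of \cite{LSSVZ} shows that Theorem \ref{thm:main} cannot extend to all spaces of homogeneous type. We do not treat cubes with non-doubling measures when $n\ge2$, nor complex valued functions.

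\section{\texorpdfstring{$\BMO$}{BMO} through Abel means}

We first isolate the structure that the proof needs.

\begin{definition}
Let $(Q,\mu)$ be a measure space with $0<\mu(Q)<\infty$, and let $D\ge2$. A \emph{$D$-regular tree} $\DD$ is obtained from $Q$ by splitting each member $R$ into two or more disjoint children that cover $R$ up to a null set, each of measure at least $\mu(R)/D$. We also require that, for every $f\in L^1(Q)$ and almost every $x$, the averages of $f$ over the successive members containing $x$ converge to $f(x)$. The parent of $P$ is denoted by $\widehat P$.

Given $f\in L^1(Q)$, a pair $(T,H)$ of positive numbers is \emph{admissible} if there is a Borel function $h\ge0$ with $\int_0^Th\ge H$ such that
\begin{equation}\label{eq:test}
\int_Ph(|f-y|)\,d\mu\le\mu(P)
\quad\text{for all }P\in\DD\setminus\{Q\}\text{ and all }y\text{ between }f_P\text{ and }f_{\widehat P}.
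\end{equation}
Here the endpoints $y=f_P$ and $y=f_{\widehat P}$ are included.
\end{definition}

An admissible pair stays admissible if $T$ is increased or $H$ is decreased. The dyadic subcubes of a cube form a regular tree with $D=2^n$.

\begin{lemma}\label{lem:interp}
If $K_h(f)\le M$ with $0<M<\infty$, then $h/(2^nM)$ satisfies \eqref{eq:test} on the dyadic tree of every cube.
\end{lemma}

\begin{proof}
Let $v$ be the common vertex of $P$ and $\widehat P$, and let $P_s=v+s(P-v)$ for $1\le s\le2$. These cubes increase from $P$ to $\widehat P$, and $f_{P_s}$ is continuous in $s$. Hence $y=f_{P_s}$ for some $s$, and
\[
\int_Ph(|f-y|)\le\int_{P_s}h(|f-f_{P_s}|)\le M|P_s|\le2^nM|P|.\qedhere
\]
\end{proof}

From now on we write
\[
\theta=\frac1{4D}\le\frac18,\qquad b=\log(2\theta^{-10}),\qquad B=2bD\theta^{-10}.
\]
The Abel means enter only through the next lemma.

\begin{lemma}\label{lem:abel}
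Suppose that $h/(DM)$ satisfies \eqref{eq:test} and that $\Ab_h(W/b)>BM$. Then there is an integer $L\ge1$, depending only on $h,M,D$ and $W$, such that $(LW,\theta^{-10L}W)$ is admissible.
\end{lemma}

\begin{proof}
We need an $L$ with $\int_0^{LW}h\ge DM\theta^{-10L}W$. If there were none, then
\[
\Ab_h(W/b)\le\frac bW\sum_{L\ge1}e^{-b(L-1)}\int_0^{LW}h
\le bDM\theta^{-10}\sum_{L\ge1}2^{-(L-1)}=BM.\qedhere
\]
\end{proof}

\begin{example}\label{ex}
Let $t_k=2^{2^k}$ and $0<\alpha<1$, and put
\[
h=\sum_{k\ge1}\alpha^kt_k^2\,\chi_{[t_k,t_k+1]} .
\]
Then $\Ce_h(t_k)\to0$ and $\Ce_h(t_k+1)\to\infty$. We claim that \eqref{eq:abel} holds if and only if $\alpha>1/2$.

For $W\ge1$ the mean $\Ab_h(W)$ is comparable to $\sum_ja_j$, where $a_j=\alpha^jt_j^2e^{-t_j/W}/W$. Let $t_k\le W\le t_{k+1}$ and $s=t_{k+1}/W$. If $s\ge\log t_k$, then $a_k\ge\alpha^ks/e\ge(2\alpha)^k(\log2)/e$. If $s\le\log t_k$, then $a_{k+1}=\alpha^{k+1}t_{k+1}se^{-s}\ge\alpha^{k+1}t_k$. So \eqref{eq:abel} holds for $\alpha>1/2$.

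Now take $k$ large and $s=4\log t_k$. Then $a_1+\dots+a_k\le C_\alpha(2\alpha)^k$, while $a_{k+1}\le s/t_k^2$ and $a_j\le t_j^2e^{-\sqrt{t_j}}$ for $j\ge k+2$. So \eqref{eq:abel} fails for $\alpha\le1/2$.
\end{example}

\begin{remark}
The problem is much simpler if $f_Q$ is replaced by a free constant, as in the functional
\[
\|f\|_{\BMO_\psi}=\sup_Q\inf_c\inf\Big\{\lambda>0:\fint_Q\psi(|f-c|/\lambda)\le1\Big\},\qquad\psi(0)=0,
\]
of \cite{CPR}. Suppose that $\psi>2$ on some half-line $(t_0,\infty)$. The inequality in braces then gives $|\{x\in Q:|f-c|>t_0\lambda\}|<|Q|/2$, and Str\"omberg's theorem \cite{Str} yields $\|f\|_{\BMO}\le C_nt_0\|f\|_{\BMO_\psi}$; compare \cite[Theorem 1.2]{LLO}. If instead $\psi\le2$ along a sequence tending to infinity, then every characteristic function has $\|f\|_{\BMO_\psi}=0$.
\end{remark}

\section{Proofs}

We prove the positive result on an arbitrary regular tree and then construct the counterexamples. The sharp bounds and the extension to other measures use the same two ingredients.

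\subsection{The proof for the sufficiency}

Fix a $D$-regular tree $\DD$ on $(Q,\mu)$ and a function $f\in L^1(Q)$. Our goal is the following estimate.

\begin{proposition}\label{prop}
Let $W_0>0$. Suppose that for every $W\ge W_0$ there is an integer $L=L(W)\ge1$ such that $(LW,\theta^{-10L}W)$ is admissible. Then, for all $W\ge W_0$ and all integers $k\ge0$,
\begin{equation}\label{eq:tail}
\mu\{x\in Q:|f-f_Q|>kW\}\le2\,\theta^{k-L(W)}\mu(Q).
\end{equation}
\end{proposition}

For $R\in\DD$, $r\ge0$ and a sign $\sigma=\pm1$, let
\[
E_R^\sigma(r)=\bigcup\{P\in\DD:P\subset R,\ \sigma(f_P-f_R)>r\}.
\]
These sets decrease as $r$ increases. Outside a null set that does not depend on $r$, the set $E_R^\sigma(r)$ contains $\{x\in R:\sigma(f-f_R)>r\}$. The maximal sets $P$ in the union are disjoint and different from $R$, and for each of them $f_R+\sigma r$ lies between $f_{\widehat P}$ and $f_P$. Summing over them, we get
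\begin{equation}\label{eq:level}
\int_{E_R^\sigma(r)}h(|f-f_R-\sigma r|)\,d\mu\le\mu(E_R^\sigma(r))
\end{equation}
for every $h$ that satisfies \eqref{eq:test}. The same decomposition gives the usual weak type bound
\begin{equation}\label{eq:weak}
r\,\mu(E_R^\sigma(r))\le\int_R|f-f_R|\,d\mu\le2\int_R|f|\,d\mu .
\end{equation}

By a \emph{family} we mean a nonempty collection $\FF$ of pairwise disjoint members of $\DD$. We write
\[
m(\FF)=\sum_{R\in\FF}\mu(R),\qquad
p_\FF^\sigma(r)=\sum_{R\in\FF}\mu(E_R^\sigma(r))\le m(\FF).
\]
The next two lemmas are the only places where \eqref{eq:level} is used.

\begin{lemma}\label{lem:three}
Let $(T,H)$ be admissible and let $p=p_\FF^\sigma$. For $W>0$ and $r\ge W+T$,
\[
p(r)\le2D\,p(r+W)+\frac{2(2W+T)}H\,p(r-W-T).
\]
\end{lemma}

\begin{proof}
We may assume that $\FF=\{R\}$, $\sigma=1$ and $f_R=0$. Write $E(z)=E_R^{+}(z)$ and $S=\{x\in R:|f-r|\le W\}$.

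We first claim that each maximal set $P$ in the union $E(r)$ satisfies
\begin{equation}\label{eq:balance}
\mu(P)\le2D\,\mu(P\cap E(r+W))+2\mu(P\cap S).
\end{equation}
This is clear if $f_P>r+W$. Otherwise, let $P_i$ be the maximal members of $\DD$ contained in $P$ that have a child with average greater than $r+W$. Then $f_{P_i}\le r+W$, and by regularity
\[
\sum_i\mu(P_i)\le D\,\mu(P\cap E(r+W)).
\]
On $G=P\setminus\bigcup_iP_i$ we have $f\le r+W$ almost everywhere, and hence $f<r-W$ almost everywhere on $G\setminus S$. Therefore
\[
0<\int_P(f-r)\,d\mu\le W\Big(\sum_i\mu(P_i)+\mu(G\cap S)-\mu(G\setminus S)\Big).
\]
It follows that $\mu(P)\le2\sum_i\mu(P_i)+2\mu(G\cap S)$, which proves \eqref{eq:balance}.

It remains to estimate $\mu(S)$. Let $h$ be a function showing that $(T,H)$ is admissible. For almost every $x\in S$, each $z\in(f(x)-T,f(x))$ belongs to $[r-W-T,r+W]\subset[0,\infty)$ and satisfies $x\in E(z)$. By Tonelli's theorem and \eqref{eq:level},
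\[
H\mu(S)\le\int_{r-W-T}^{r+W}\int_{E(z)}h(|f-z|)\,d\mu\,dz\le(2W+T)\,\mu(E(r-W-T)).
\]
Summing \eqref{eq:balance} over $P$ and inserting this bound gives the lemma.
\end{proof}

The second lemma says that a point whose averages have moved by $2T$ rarely ends up near the initial value. It uses that $h$ is applied to $|f-y|$, so that both signs of $f-y$ are tested.

\begin{lemma}\label{lem:far}
Let $(T,H)$ be admissible. For every family $\FF$, every sign $\sigma$ and every $N>0$,
\[
\sum_{R\in\FF}\mu\{x\in R:|f-f_R|>N\}\ge p_\FF^\sigma(2T)-\frac{2(N+T)}H\,m(\FF).
\]
\end{lemma}

\begin{proof}
Again assume that $\FF=\{R\}$ and $f_R=0$, and let $h$ show that $(T,H)$ is admissible. Put $F(y)=E_R^+(y)$ for $y\ge0$ and $F(y)=E_R^-(-y)$ for $y<0$. By \eqref{eq:level},
\[
\int_{F(y)}h(|f-y|)\,d\mu\le\mu(R)\qquad\text{for all }y\in\R.
\]
Let $S=\{x\in E_R^\sigma(2T):|f(x)|\le N\}$. For $x\in S$, let $\alpha(x)\le0\le\beta(x)$ be the infimum and the supremum of the averages $f_P$ with $x\in P\subset R$. Then $x\in F(y)$ whenever $\alpha(x)<y<\beta(x)$. Moreover, $\beta(x)-\alpha(x)>2T$, and $\alpha(x)\le f(x)\le\beta(x)$ almost everywhere. So $(\alpha(x),\beta(x))$ contains one of the intervals $(f(x)-T,f(x))$ and $(f(x),f(x)+T)$. Thus
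\[
H\mu(S)\le\int_{-N-T}^{N+T}\int_{F(y)}h(|f-y|)\,d\mu\,dy\le2(N+T)\mu(R).
\]
Since $|f|>N$ on $E_R^\sigma(2T)\setminus S$, the lemma follows.
\end{proof}

We call a family $\FF$ \emph{$W$-persistent} if, for one of the two signs $\sigma$,
\[
p_\FF^\sigma(kW)\ge\theta^{k+1}m(\FF)\qquad\text{for all integers }k\ge0 .
\]
Taking $k=1$ and using \eqref{eq:weak}, we see that every $W$-persistent family satisfies
\begin{equation}\label{eq:ceiling}
W\,m(\FF)\le2\theta^{-2}\int_Q|f|\,d\mu .
\end{equation}
We now show that a single failure of exponential decay produces a persistent family.

\begin{lemma}\label{lem:persist}
Let $L\ge1$ be an integer and let $(LW,\theta^{-4L}W)$ be admissible. Suppose that
\[
p_\FF^\sigma(kW)>\theta^{k-L}m(\FF)
\]
for some family $\FF$, some sign $\sigma$ and some integer $k\ge0$. Then there is a $W$-persistent family $\FF'$ with $p_\FF^\sigma(kW)\le m(\FF')\le m(\FF)$.
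\end{lemma}

\begin{proof}
Assume that $\sigma=1$. Write $p=p_\FF^+$ and $u_i=\theta^{-i}p(iW)$. We have $2D\theta=\frac12$, and $2(L+2)\theta^{4L}\le\frac12\theta^{L+1}$ because $\theta\le1/8$. Hence Lemma \ref{lem:three} gives
\begin{equation}\label{eq:convex}
u_i\le\tfrac12u_{i+1}+\tfrac12u_{i-L-1},\qquad i\ge L+1 .
\end{equation}
Let $k_0\le k$ be the first index with $u_{k_0}>\theta^{-L}m(\FF)$. Since $p\le m(\FF)$, we have $k_0\ge L+1$. If $i\ge L+1$ and $u_i=\max_{j\le i}u_j$, then \eqref{eq:convex} gives $u_{i+1}\ge u_i$. By induction, the sequence is nondecreasing from $k_0$ on. That is,
\[
p((k_0+i)W)\ge\theta^ip(k_0W),\qquad i\ge0 .
\]

For each $R\in\FF$, consider the parents of the maximal sets in the union $E_R^+(k_0W)$, and keep those parents that are maximal under inclusion. Let $\FF'$ consist of all the sets so obtained. They are disjoint, each lies in a member of $\FF$, and by regularity
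\[
p(kW)\le p(k_0W)\le m(\FF')\le D\,p(k_0W).
\]
If $R'\in\FF'$ comes from $R$, then $f_{R'}\le f_R+k_0W$. A set $P\subset R$ of the tree with $f_P>f_R+(k_0+i)W$ lies in some such $R'$, and therefore in $E_{R'}^+(iW)$. Consequently
\[
p_{\FF'}^+(iW)\ge p((k_0+i)W)\ge\theta^im(\FF')/D\ge\theta^{i+1}m(\FF').\qedhere
\]
\end{proof}

The last lemma takes us from one scale to a larger one.

\begin{lemma}\label{lem:grow}
Let $\FF$ be $W$-persistent, and let $(LW,\theta^{-10L}W)$ be admissible for some integer $L\ge1$. Then there are $W'>0$ and a $W'$-persistent family $\FF'$ such that
\[
W'm(\FF')\ge8\,W m(\FF)\qquad\text{and}\qquad W'\ge W .
\]
\end{lemma}

\begin{proof}
Put $m=m(\FF)$ and
\[
T=LW,\qquad H=\theta^{-10L}W,\qquad N=\theta^{4L}H=\theta^{-6L}W .
\]
By persistence, $p_\FF^\sigma(2T)\ge\theta^{2L+1}m\ge\theta^{3L}m$ for some sign $\sigma$. Since $T\le N$,
\[
2(N+T)/H\le4\theta^{4L}\le\tfrac12\theta^{3L}.
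\]
Lemma \ref{lem:far} therefore gives $\sum_{R\in\FF}\mu\{x\in R:|f-f_R|>N\}\ge\frac12\theta^{3L}m$. So for one of the two signs, say $\sigma'$,
\[
p_\FF^{\sigma'}(N)\ge\tfrac14\theta^{3L}m>\theta^{4L}m .
\]

Set $k=4L+1$ and $W'=N/k$. As $k\le8^L\le\theta^{-L}$, we have
\[
W'\ge\theta^{-5L}W\ge T\ge W,\qquad\theta^{-4}W'\le\theta^{-4L}N=H .
\]
Thus $(W',\theta^{-4}W')$ is admissible, and $p_\FF^{\sigma'}(kW')>\theta^{k-1}m$. We apply Lemma \ref{lem:persist} with $W'$ in place of $W$ and $1$ in place of $L$. It gives a $W'$-persistent family $\FF'$ with $m(\FF')>\theta^{4L}m$. Hence $W'm(\FF')\ge\theta^{-L}Wm\ge8Wm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that \eqref{eq:tail} fails for some $W\ge W_0$ and some $k$. Then the hypothesis of Lemma \ref{lem:persist} holds for $\FF=\{Q\}$ and one of the two signs, so there is a $W$-persistent family. By assumption, Lemma \ref{lem:grow} applies at every scale not smaller than $W_0$. Iterating it, we obtain $W_j$-persistent families $\FF_j$ with $W_jm(\FF_j)\to\infty$. This contradicts \eqref{eq:ceiling}.
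\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}\textup{(a)}]
Let $D=2^n$. We prove the statement with $C_n=B$. Suppose that there is no such sequence. Then for every sufficiently large $W$ there is a function $h$ with $\Ab_h(W/b)>BK_h(f)$. Choose a finite $M>K_h(f)$ with $\Ab_h(W/b)>BM$. Lemmas \ref{lem:interp} and \ref{lem:abel} give an integer $L(W)$ such that $(L(W)W,\theta^{-10L(W)}W)$ is admissible on the dyadic tree of every cube. Proposition \ref{prop} now gives \eqref{eq:tail} on all cubes, with the same constants. Thus $f\in\BMO$.
\end{proof}

\subsection{The proof for the necessity}

All our examples have the form $f(x)=g(x_1)$. The distribution of $f$ on a cube is the distribution of $g$ on an interval, so it is enough to work on the line. If $\Omega$ is a cube, a translation and a dilation of the variable place the relevant intervals inside its first side.

Fix a parameter $w\ge2$. Define $\varepsilon\in(0,1)$ by $(1-\varepsilon)\cosh(1/w)=1$, and put
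\[
\ell_w(t)=\frac1{2w}e^{-|t|/w}.
\]
Note that
\begin{equation}\label{eq:laplace}
\int_\R h(|t|)\ell_w(t)\,dt=\Ab_h(w),\qquad\ell_w(t+s)\le e^{|s|/w}\ell_w(t).
\end{equation}

We make an interval $J$ into a \emph{block of height} $k\in\Z$ as follows.
\begin{itemize}
\item At each end of $J$ we take an \emph{end piece} of length $\varepsilon|J|/2$. On each end piece, $g$ is affine with range $(k-\frac12,k+\frac12)$.
\item We divide the rest of $J$ into an even number of equal intervals, each of length at most $\varepsilon|J|/(2w)$. This number depends only on $w$. These intervals, the \emph{sub-blocks} of $J$, become blocks of heights $k+1$ and $k-1$ alternately.
\end{itemize}
After $i$ steps the set where $g$ is still undefined has measure $(1-\varepsilon)^i|J|$. So $g$ is defined almost everywhere on $J$.

Let $\pi(j)$ be the proportion of $J$ covered by end pieces of blocks of height $k+j$. By self-similarity,
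\[
\pi(j)=\varepsilon\chi_{\{0\}}(j)+\tfrac12(1-\varepsilon)\big(\pi(j-1)+\pi(j+1)\big).
\]
The right side defines a contraction of $\ell^1(\Z)$, so there is only one summable solution. It is $\pi(j)=\tanh(\frac1{2w})e^{-|j|/w}$. Indeed, this sequence satisfies the equation for $j\ne0$, and also for $j=0$ because both sides have sum one.

The normalized distribution of $g-k$ on $J$ has density $\pi(j)$ on $(j-\frac12,j+\frac12)$. Since $w\ge2$,
\begin{equation}\label{eq:density}
\text{this density lies between }\tfrac12\ell_w\text{ and }2\ell_w .
\end{equation}
In particular, by symmetry,
\begin{equation}\label{eq:osc}
g_J=k,\qquad\frac w2\le\fint_J|g-k|\le2w .
\end{equation}

A \emph{segment} of $J$ is a subinterval that shares an endpoint with $J$. This includes $J$ itself.

\begin{lemma}\label{lem:segment}
Let $I$ be a segment of a block $J$ of height $k$. Then $|g_I-k|\le4$, and for every Borel function $\Phi\ge0$,
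\[
\fint_I\Phi(g)\le\sup_{|t-k|\le1/2}\Phi(t)+8\int_\R\Phi(t)\ell_w(t-k)\,dt .
\]
\end{lemma}

\begin{proof}
This is clear if $I$ lies in an end piece of $J$. Otherwise $I$ contains an end piece, so each sub-block has length at most $|I|/w$. The interval $I$ consists of parts of the two end pieces, some complete sub-blocks, and part of at most one more sub-block $J'$.

The sub-blocks that meet $I$ have total length at most $2|I|$. On each of them the density of $g$ is at most $4\ell_w(t-k)$, by \eqref{eq:density} and \eqref{eq:laplace}. This proves the second assertion. For the first, \eqref{eq:osc} gives
\[
\Big|\int_I(g-k)\Big|\le|I|+\int_{J'}|g-k|\le|I|+(2w+1)|J'|\le4|I|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interval}
Let $g$ be integrable on an interval $I$, and let $k\in\Z$. Suppose that $I$ is the disjoint union of a set where $|g-k|\le\frac12$ almost everywhere and of at most countably many segments of blocks. Suppose that these blocks have heights in $\{k-1,k,k+1\}$ and parameters in a set $\mathcal W$. Then
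\begin{equation}\label{eq:interval}
\fint_Ih(|g-g_I|)\le\sup_{[0,7]}h+200\sup_{w\in\mathcal W}\Ab_h(w).
\end{equation}
In particular, \eqref{eq:interval} holds with $\mathcal W=\{w\}$ for every interval contained in a block with parameter $w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:segment}, $|g_I-k|\le5$. So $g_I$ is within distance $6$ of each of the heights. Apply Lemma \ref{lem:segment} to each segment with $\Phi(t)=h(|t-g_I|)$. By \eqref{eq:laplace}, the average of $\Phi(g)$ over the segment is at most $\sup_{[0,7]}h+8e^3\Ab_h(w)$. On the rest of $I$ we have $|g-g_I|\le7$. Since $8e^3<200$, this proves \eqref{eq:interval}.

For the last assertion, take the smallest block that contains $I$, and let $k$ be its height. Since $I$ lies in none of its sub-blocks, each sub-block that meets $I$ does so in a segment. The rest of $I$ lies in the two end pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}\textup{(b)}]
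Let $\eta=\delta/7$ and $w_j=W_j/\eta$. After discarding finitely many terms, $w_j\ge2$. Inside a bounded interval choose disjoint intervals $J_j$ with $\sum_jw_j|J_j|<\infty$. Make $J_j$ a block of height $0$ and parameter $w_j$, and set $g=0$ outside these blocks. By \eqref{eq:osc}, $g$ is integrable and is not in $\BMO$.

An interval either lies in some $J_j$, or meets each $J_j$ in a segment or not at all. In both cases Lemma \ref{lem:interval} applies. We use it with $h(\eta\,\cdot)$ in place of $h$, and conclude that $f(x)=\eta g(x_1)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If \eqref{eq:abel} holds, then every $f\notin\BMO$ has $K_h(f)=\infty$, by Theorem \ref{thm:universal}(a). If \eqref{eq:abel} fails, choose $W_j\to\infty$ with $\Ab_h(W_j)$ bounded, and $\delta$ with $h$ bounded on $[0,\delta]$. Theorem \ref{thm:universal}(b) then gives $f\notin\BMO$ with $K_h(f)<\infty$.
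\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The two conditions are sufficient, by Theorem \ref{thm:main} and the John--Nirenberg inequality.

Conversely, suppose that the two classes coincide, and fix $W>0$. Let $g(x)=kW$ for $2^{-k-1}<|x|\le2^{-k}$, $k\ge0$, and $g(x)=0$ for $|x|>1$. This function differs from $W\log_2^+(1/|x|)$ by at most $W$, so $f(x)=g(x_1)$ is in $\BMO$. As $s$ runs through $[\frac12,1]$, the average $g_{(0,s)}$ takes every value in $[W,2W]$. Given $t\ge0$, choose an integer $k\in[1+t/W,2+t/W]$, and then $s$ with $kW-g_{(0,s)}=t$. Testing on $(0,s)$ gives $2^{-k-1}h(t)\le K_h(f)$, so
\[
h(t)\le8\cdot2^{t/W}K_h(f).
\]
Since $W$ is arbitrary, this is the growth condition. In particular $h$ is bounded near the origin, and \eqref{eq:abel} follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{The proof for the sharp bounds}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
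Let $D=2^n$. We prove the statement with $C_n=2B$; note that $2B\ge3b$. If $V>\omega_h(2BM)$, then $\Ab_h(W/b)\ge2BM$ for all $W\ge bV$. By Lemmas \ref{lem:interp} and \ref{lem:abel}, Proposition \ref{prop} applies on every cube with $W_0=bV$, and with $L(W)$ independent of the cube. Since $b\le11\log(1/\theta)$, estimate \eqref{eq:tail} gives
\[
|\{x\in Q:|f-f_Q|>t\}|\le C'e^{-t/(11V)}|Q|,
\]
with $C'$ independent of $Q$. This proves the exponential integrability.

Suppose in addition that $\Ce_h(V)\ge2BM$. Then $\int_0^{W_0}h\ge2BMV\ge DM\theta^{-10}W_0$, so we may take $L(W_0)=1$. Summing \eqref{eq:tail} over $k$, we obtain
\[
\fint_Q|f-f_Q|\le W_0\sum_{k\ge0}\min(1,2\theta^{k-1})\le3W_0=3bV .
\]
Taking the infimum over $V$ gives the bound in terms of $\rho_h$.

Finally, let $f$ be bounded and let $\Ce_h(T)\ge2BM$. Then $(T,\theta^{-4}T)$ is admissible. There are no persistent families, because $E_R^\sigma(r)$ is empty when $r>2\|f\|_\infty$. So Lemma \ref{lem:persist} gives \eqref{eq:tail} with $W=T$ and $L=1$. Hence $\|f\|_{\BMO}\le3T$.
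\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
Write $\omega,\rho,\tau$ for $\omega_h(M),\rho_h(M),\tau_h(M)$. Replacing $h$ by $h(\eta\,\cdot)$ and $f$ by $f/\eta$ divides all the scales involved by $\eta$. We may therefore assume that $h\le M$ on $[0,7]$, and that any given positive scale is as large as we need.

\emph{A single block.} Let $W<\omega$. Choose $V>W$ with $\Ab_h(V)<M$, and assume that $V\ge2$. Let $g$ be given by one block of height $0$ and parameter $V$, with $g=0$ elsewhere. Then $K_h(g)\le201M$ by Lemma \ref{lem:interval}. By \eqref{eq:density}, $e^{|g|/W}$ is not integrable on the block. By \eqref{eq:osc}, $\|g\|_{\BMO}\ge W/2$. This proves the last assertion. Taking $W=T/8$, it also proves the first one when $T\le4\omega$.

\emph{A bounded function.} Let $T<\tau$ and $g(x)=2T\dist(x,\Z)$. Then $\|g\|_{\BMO}\ge T/4$. Given an interval $I$, let $s$ be the length of $g(I)$, so that $s\le\min(T,2T|I|)$. Each value is taken at most $2|I|+2$ times on $I$. Hence the density of $g$ on $I$ is at most $(2|I|+2)/(2T|I|)\le3/s$. Since $|g-g_I|\le s$ on $I$,
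\[
\fint_Ih(|g-g_I|)\le6\,\Ce_h(s)\le6M .
\]
This proves the assertion about bounded functions. It also covers the case $\omega=0$, in which $\rho=\tau$.

\emph{A staircase of blocks.} It remains to treat $0<4\omega<T<\rho$, and we may assume that $\omega\ge8$. By the definition of $\rho$, we have $\Ce_h<M$ on $(\omega,T]$. Choose $V\in(\omega/2,\omega]$ with $\Ab_h(V)<M$, and put $w=V/2$ and $N=\lfloor T/4\rfloor$. Then $w\ge2$ and $\Ab_h(w)\le2\Ab_h(V)<2M$. For each $i\in\Z$, make $(i,i+1)$ a block with parameter $w$ and height $k_i=\dist(i,2N\Z)$.

On $(0,2N)$ the average of $g$ is $N/2$. Hence
\[
\|g\|_{\BMO}\ge\frac1{2N}\sum_{i=0}^{2N-1}\Big|k_i-\frac N2\Big|\ge\frac N4\ge\frac T{32}.
\]
An interval of length less than one meets at most two of the unit blocks, and their heights differ by one. On such an interval Lemma \ref{lem:interval} gives the bound $401M$.

Now let $|I|\ge1$. Then $I$ meets $\nu\le3|I|$ of the unit blocks, each in a segment. Their heights form a set $\Sigma$ of $s$ consecutive integers, where $s\le\min(\nu,N+1)$. Each height occurs at most $\nu/N+2\le4\nu/s$ times. By \eqref{eq:density}, the density of $g-g_I$ on $I$ is at most
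\[
d(t)=\frac{24}s\sum_{k\in\Sigma}\ell_w(t+g_I-k).
\]
Put $u=\max(s+3,4w)$. Lemma \ref{lem:segment} shows that $|g_I-k|\le u$ for every $k\in\Sigma$. Since $\sum_{k\in\Z}\ell_w(t-k)\le2$ and $\ell_w\le1/(2w)$, we have
\[
d(t)\le\min(48/s,12/w)\le192/u\qquad\text{for all }t.
\]
For $|t|\ge2u$ we also have $d(t)\le24\,\ell_w(t/2)=48\,\ell_V(t)$. Finally, $\omega<4V\le2u\le\max(2N+8,4V)\le T$. Therefore
\[
\fint_Ih(|g-g_I|)\le768\,\Ce_h(2u)+48\,\Ab_h(V)\le816M.\qedhere
\]
\end{proof}

\subsection{The proof for rectangles and non-doubling measures}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
The positive results used the geometry only through the existence of a $D$-regular tree on each set of the basis, and through Lemma \ref{lem:interp} with $D$ in place of $2^n$. All constants depended only on $D$. So it suffices to check these two facts.

If $\mu$ is doubling, the dyadic subcubes of a cube form a regular tree, with $D$ depending only on the doubling constant. Boundaries of cubes are null, so $f_{P_s}$ is continuous in $s$. The proof of Lemma \ref{lem:interp} then applies without change.

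For rectangles we split according to the measure, as is done for intervals in \cite{CPR}. Let $Q$ be a rectangle with $\mu(Q)>0$. Cut it across a longest side into two rectangles of equal measure, which is possible because hyperplanes are null. Repeat this with each piece.

Let $\lambda(R)$ be the sum of the side lengths of $R$. The mean of $\lambda$ over the two children of $R$ is at most $(1-\frac1{2n})\lambda(R)$. So the mean diameter of the rectangles of generation $k$ tends to zero as $k\to\infty$. The averages of a continuous function over these rectangles therefore converge to that function in $L^1(\mu)$. By density, the same holds for every $f\in L^1(\mu)$. The martingale convergence theorem then gives convergence almost everywhere. Thus we have a $2$-regular tree.

Sliding the cutting hyperplane joins each child $P$ to $\widehat P$ through rectangles $P_s$ with $P\subset P_s\subset\widehat P$, and $f_{P_s}$ varies continuously. Hence Lemma \ref{lem:interp} holds with $2$ in place of $2^n$, and we may take $D=2$.
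\end{proof}

\begin{thebibliography}{LSSVZ}

\bibitem[CPR]{CPR}
J. Canto, C. P\'erez and E. Rela, \emph{Minimal conditions for BMO}, J. Funct. Anal. \textbf{282} (2022), 109296; arXiv:2007.10104.

\bibitem[HS]{HS}
S. Hashemi Sababe, \emph{Sharp median testing and sparse criteria for generalized BMO spaces}, arXiv:2606.01688.

\bibitem[J]{John}
F. John, \emph{Quasi-isometric mappings}, Seminari 1962/63 Anal. Alg. Geom. e Topol., vol.~2, Ist. Naz. Alta Mat., Ediz. Cremonese, Rome, 1965, 462--473.

\bibitem[JN]{JN}
F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem[LLO]{LLO}
A. K. Lerner, E. Lorist and S. Ombrosi, \emph{BMO with respect to Banach function spaces}, Math. Ann. \textbf{388} (2024); arXiv:2204.11099.

\bibitem[LSSVZ]{LSSVZ}
A. A. Logunov, L. Slavin, D. M. Stolyarov, V. Vasyunin and P. B. Zatitskiy, \emph{Weak integral conditions for BMO}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2913--2926; arXiv:1309.6780.

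\bibitem[LY]{LY}
R. Long and L. Yang, \emph{BMO functions in spaces of homogeneous type}, Sci. Sinica Ser. A \textbf{27} (1984), 695--708.

\bibitem[ST]{ST}
X. Shi and A. Torchinsky, \emph{Local sharp maximal functions in spaces of homogeneous type}, Sci. Sinica Ser. A \textbf{30} (1987), 473--480.

\bibitem[SZ]{SZ}
D. Stolyarov and P. Zatitskiy, \emph{Sharp transference principle for BMO and $A_p$}, J. Funct. Anal. \textbf{281} (2021), 109085.

\bibitem[S]{Str}
J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\end{thebibliography}

\end{document}
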